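\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Tetrahedral local order in a simple supercritical fluid never melts completely: uniform bounds, the high-temperature law and lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that a simple supercritical fluid loses its close-packed clusters first and keeps tetrahedra up to very high temperatures. For the Lennard-Jones and soft-sphere fluids we prove that the second stage is never completed. With solid-angle neighbours and angular tolerance $\delta$, the tetrahedral fraction lies between two constant multiples of $\delta^3$ throughout the supercritical fluid, up to infinite temperature and down to zero density. It approaches its positive limit with a correction of order $\rho T^{-1/4}$. For tetrahedra built from the neighbour list of their apex we compute both the limit and the correction. The relative correction for close-packed shells is about eleven times larger. The mean lifetime of a tetrahedron is of the free-flight order $\delta\rho^{-1/3}T^{-1/2}$ even in the dense fluid, whereas bond order takes a time at least of order $\rho^{-1/3}T^{-1/2}$ to relax.
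\end{abstract}
\maketitle

\section{Introduction}

Above its critical temperature a substance can be taken from a dense liquid to a dilute gas without a phase transition. What happens to its local structure on the way? Ryltsev and Chtchelkatchev~\cite{RC} studied this question by molecular dynamics of the Lennard-Jones (LJ) fluid at $T\le100$ and $0.316\le\rho\le1$. They found two stages: hcp and fcc clusters are lost at a few times the melting temperature, while tetrahedra persist over the whole range. They concluded that tetrahedra disappear altogether in the ideal gas limit. From the decay of bond-order correlations they also inferred that local order lives about ten times longer than a gas estimate suggests.

Later simulations related percolation of tetrahedra~\cite{RC2} and of solid-like Voronoi cells~\cite{Yoon} to dynamical crossovers. Yoon \textit{et al.}~\cite{Yoon} noticed that about $10\%$ of the cells of an ideal gas look solid-like by chance. On the theoretical side, the morphometric approximation predicts cluster populations of hard spheres~\cite{Robinson}, and an angular measure of local order has been analysed for gases, liquids and crystals~\cite{Camkiran}. To our knowledge, there has been no controlled derivation of the populations or lifetimes studied in Ref.~\cite{RC}.

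Here we give one, starting from the Gibbs distribution and Newton's equations. We show that the survival of tetrahedra extends to all high temperatures and all low densities, with a uniform lower bound (Result~1). In particular, they do not disappear in the ideal gas limit. We find the exact leading law for the decay of tetrahedral and close-packed order towards that limit (Result~2). Finally, we show that the lifetime of a tetrahedron (Result~3) and the bond-order relaxation time (Result~4) are different time scales, separated by a factor at least of order $1/\delta$.

The qualitative reason is that the cluster criteria contain no length. Heating shrinks the repulsive core, but a pyramid formed by chance is counted whatever its size. To first order the core only removes nearly coincident pairs of atoms, and a thirteen-atom shell responds to this much more strongly than a tetrahedron.

\section{Model and basic estimates}

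We use reduced units, with $U=4(r^{-12}-r^{-6})$ for the LJ fluid and $U=4r^{-12}$ for soft spheres. The atoms occupy a periodic cube of side $L$, and the potential is summed over images. The ensemble is grand canonical, with activity $z$, mean density $\rho$ and Maxwellian velocities. The motion is Newtonian. Put
\begin{equation}
\eta=\rho T^{-1/4},\qquad t_0=\rho^{-1/3}T^{-1/2},\qquad
\mathcal D=\{T\ge T_0,\ 0<\eta\le\eta_0\},
\end{equation}
where $T_0,\eta_0>0$ are \emph{arbitrary}. Simulations place freezing at $\eta\approx0.8$--$0.9$~\cite{Hoover,HV}, so $T_0=\eta_0=1$ already covers the whole supercritical fluid.

The letters $c,C$ denote positive constants that depend only on $T_0$, $\eta_0$ and any subscript shown. Bounds hold for all boxes with $zL^3\ge C$. In limits $\eta\to0$ we first let $L\to\infty$ along any subsequence.

Let $v=U/T$, let $v_-$ be its negative part, and let $f=e^{-v}-1$. For a configuration $\omega$ put $W(x)=\sum_{y\in\omega}v(x-y)$ and $W_-(x)=\sum_{y\in\omega}v_-(x-y)$. Let $H(X)$ be the sum of $v$ over the pairs in $X=(x_1,\dots,x_k)$. Relabelling atoms in the partition function gives the insertion (Georgii--Nguyen--Zessin) identity
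\begin{equation}\label{GNZ}
\Big\langle\sum_{X\subset\omega}F(X,\omega\setminus X)\Big\rangle
=z^k\!\int\! dX\,e^{-H(X)}\big\langle e^{-\sum_iW(x_i)}F(X,\omega)\big\rangle ,
\end{equation}
where the sum is over ordered $k$-tuples of distinct atoms. We need three estimates of a standard kind~\cite{Ruelle,KPR}. We derive them because uniformity in $\mathcal D$ is essential.

\textit{Activity.} Take a ball about $x$ with mean occupancy $1/4$. The repulsive contribution to $W(x)$ from atoms outside it has mean at most $C\eta^4$. By Markov's inequality, with probability at least $1/2$ the ball is empty and $W(x)\le C$. Hence
\begin{equation}\label{ins}
\langle e^{-W(x)}\rangle\ge c ,
\end{equation}
and Eq.~\eqref{GNZ} gives $z\le C\rho$. In all proofs we now measure length in units of $z^{-1/3}$ and time in units of $z^{-1/3}T^{-1/2}$. Then the activity is $1$, velocities are standard Gaussian, and
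\[
v=4(\sigma/r)^{12}-4T^{-1/2}(\sigma/r)^6,\qquad \sigma^3=zT^{-1/4}\le C\eta .
\]
The second term is absent for soft spheres.

\textit{Attraction.} We use the one-cell method of Ref.~\cite{KPR}. Tile the box by cubes of side between $b\sigma/2$ and $b\sigma$, with occupancies $n_k$. Let $J_{kl}$ be the maximum of $v_-$ between cubes $k$ and $l$. Then $\sum_lJ_{kl}\le J=Cb^{-3}$. Within a cube $v\ge cb^{-12}-C$, so we can fix $b$ such that $v\ge3J$ there.

Condition on the atoms outside cube $k$. The conditional partition function is at least $1$, and $nn_l\le(n^2+n_l^2)/2$. Therefore
\[
\langle e^{Jn_k^2}-1\,|\,\text{outside}\rangle
\le\sum_{n\ge1}\frac{(b\sigma)^{3n}}{n!}\,
e^{\frac32Jn^2-\frac32Jn(n-1)+\frac12\sum_{l\ne k}J_{kl}n_l^2}
\le C\sigma^3e^{\frac12\sum_{l\ne k}J_{kl}n_l^2}.
\]
The number $M=\max_k\langle e^{Jn_k^2}\rangle$ is finite, since $H\ge\sum_k(Jn_k^2-\frac32Jn_k)$. H\"older's inequality gives $M-1\le C\sigma^3M^{1/2}$, and so $M-1\le C\sigma^3$.

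In cube $k$ we have $W_-\le\sum_lJ_{kl}n_l$. By convexity, the supremum of $e^{pW_-}-1$ over that cube has mean at most $C_p\sigma^3$. Summing over $O(\sigma^{-3})$ cubes, we get for every unit ball $V$ and every $p>0$
\begin{equation}\label{attr}
\Big\langle\sup_{x\in V}e^{pW_-(x)}\Big\rangle\le C_p .
\end{equation}
By Eq.~\eqref{GNZ}, the $k$-atom densities then obey
\begin{equation}\label{ruelle}
\rho_k(X)\le C_ke^{-H(X)}\le C_k' .
\end{equation}
Thus $c\le\rho/z\le C$, our time unit is comparable to $t_0$, and local particle numbers have bounded moments. From $|e^{-W(x)}-1|\le e^{W_-(x)}\sum_{y\in\omega}|f(x-y)|$ we also obtain
\begin{equation}\label{small}
\langle|e^{-W(x)}-1|\rangle\le C\sigma^3 .
\end{equation}
Together with Eq.~\eqref{attr}, this shows that $e^{-W(x)}\to1$ in every $L^p$ as $\sigma\to0$.

\textit{Voids.} The proofs of Eqs.~\eqref{attr} and \eqref{ruelle}, and then that of Eq.~\eqref{ins}, still apply if the activity in a region $V$ is lowered to $\lambda\in[0,1]$. The partition function of this system therefore satisfies
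\[
\frac{d\ln\Xi}{d\lambda}=\int_V\langle e^{-W(x)}\rangle_\lambda\,dx\in[c|V|,C|V|].
\]
If $N(V)$ is the number of atoms in $V$, then $\langle\lambda^{N(V)}\rangle=\Xi(\lambda)/\Xi(1)$. Hence
\begin{equation}\label{void}
e^{-C(1-\lambda)|V|}\le\langle\lambda^{N(V)}\rangle\le e^{-c(1-\lambda)|V|}.
\end{equation}
At $\lambda=0$ this bounds the probability that $V$ is empty.

\section{Local structure}

\subsection{Neighbour lists}

As in Ref.~\cite{RC}, we use the solid-angle (SANN) rule~\cite{SANN}. The neighbours of atom $i$ are the $n_b$ atoms closer than $R_i$, where
\begin{equation}\label{sann}
S_i(R_i)=2,\qquad S_i(r)=\sum_{j\ne i}(1-r_{ij}/r)_+ .
\end{equation}
Equivalently, $j$ is a neighbour when $S_i(r_{ij})<2$. In a finite box we cap $R_i$ at $L/10$. Adding atoms can only decrease $R_i$, and $R_i$ is at most twice the distance to the fourth nearest atom.

These two facts make the rule local, in the sense of stabilization~\cite{PY}. Let $D\ge10$ be the least integer such that, for every integer $j\in[D,L]$, each ball of radius $j/40$ centred within distance $j$ of the origin holds at least five atoms. Atoms within distance $j$ then have $R_i\le j/20$. So all cluster properties of atoms near the origin are determined inside the ball $V_D$ of radius $D$, \emph{even after further atoms are inserted}.

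If the condition fails at $j$, one of a bounded number of fixed cubes of volume at least $cj^3$ is empty. Equation~\eqref{void} thus gives
\begin{equation}\label{loc}
\Pr(D>r)\le Ce^{-cr^3}.
\end{equation}

For the ideal gas the rule can be solved. Given the distance $r$ to the $(k+1)$th nearest atom, the $k$ closer atoms are independent and uniform in the ball. Their weights $w=1-r_{ij}/r$ have density $3(1-w)^2$ on $[0,1]$, and
\begin{equation}\label{renewal}
\Pr(n_b>k)=\Pr(w_1+\dots+w_k<2).
\end{equation}
Define
\begin{equation}
u(\theta)=3\int_0^1(1-w)^2e^{-\theta w}dw,\qquad \psi=1-u,\qquad
[Y]_s=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{s\theta}\,Y(\theta)\,\frac{d\theta}\theta .
\end{equation}
If the threshold $2$ in Eq.~\eqref{sann} is replaced by $s$, then $\Pr(n_b>k)=[u^k]_s$. Summing over $k$ with weights $1$ and $\binom{k+1}2$ gives
\begin{equation}\label{moments}
\langle n_b\rangle=[1/\psi]_s,\qquad \Big\langle\binom{n_b+1}3\Big\rangle=[u/\psi^3]_s .
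\end{equation}

\subsection{Cluster criteria}

Following Ref.~\cite{RC}, a tetrahedron is an apex together with three base atoms, such that the three angles at the apex satisfy
\begin{equation}
\Delta\equiv\max_k|3\phi_k/\pi-1|<\delta .
\end{equation}
We take $\delta\le1/4$. The four atoms must also be neighbours, and because SANN lists are not symmetric this needs a convention. The \emph{apex rule} requires the base atoms to be in the list of the apex. The \emph{mutual rule} requires each atom to be in the lists of the other three. Our statements hold for both unless one is named. Let $n_{\rm tet}$ be the number of tetrahedra per atom, and $P_{\rm tet}\le4n_{\rm tet}$ the fraction of atoms that belong to one.

For three independent uniform directions, the angles have density $\prod_k\sin\phi_k/(4\pi\sqrt{\det})$, where $\det$ is the Gram determinant of the directions. This density is smooth and positive for $\Delta\le1/4$. The directions thus pass the test with probability
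\begin{equation}\label{A}
A(\delta)=\frac{\sqrt6\,\pi^2}{36}\,\delta^3\,[1+O(\delta^2)].
\end{equation}

We call an atom a close-packed centre if it has exactly twelve neighbours and these match, to within $\delta r$ each, the sites of a perfect hcp (or fcc) shell of some radius $r$ and orientation. Here $\delta\le1/20$. Let $n_{\rm cp}$ be the fraction of such atoms. This tests the full shape, whereas Ref.~\cite{RC} tests the bond-order parameter $q_6$~\cite{SNR} of the twelve neighbours.

\subsection{Local order in the whole supercritical region}

\textbf{Result 1.} \textit{Everywhere in $\mathcal D$,}
\begin{equation}\label{R1}
c\,\delta^3\le P_{\rm tet}\le4n_{\rm tet}\le C\delta^3,\qquad
c\,\delta^{32}\le n_{\rm cp}\le C\delta^{32}.
\end{equation}

\textit{Proof.} Put the apex at the origin and let $h$ be the longest edge at the apex. By Eq.~\eqref{GNZ},
\begin{equation}\label{g}
n_{\rm tet}=\frac1{6\rho}\int_{\Delta<\delta}g(X)\,d^9X,\qquad
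g(X)=e^{-H(X)}\big\langle e^{-\sum_iW(x_i)}\,\mathbf 1\{\text{list conditions}\}\big\rangle .
\end{equation}
The list conditions imply $h\le D$. H\"older's inequality with Eqs.~\eqref{attr} and \eqref{loc} gives $g\le Ce^{-ch^3}$. Hence $n_{\rm tet}\le CA(\delta)$.

For the lower bound let the edges at the apex lie in $[1,1.1]$. All six edges then lie in $[0.76,1.34]$, so $H(X)\le C$. With probability at least $c$, $\omega$ has no atom within distance $3$ of the origin. On this event only the other two vertices contribute to any $S_i(r_{ij})$, so all the list conditions hold.

Conditioning on this event means setting the activity in the ball to zero. The conditional density is thus bounded, and the conditional mean of $\sum_iW(x_i)$ is at most $C$. Jensen's inequality gives $g\ge c$. An atom is the apex of at most one tetrahedron isolated in this way, so $P_{\rm tet}\ge cA(\delta)$.

The same two estimates apply to thirteen atoms. For an isolated shell Eq.~\eqref{sann} gives $1.14r\le R\le1.26r$, so the list consists of exactly the twelve shell atoms. Perfect shells form a four-dimensional family (size and orientation) in $\mathbb R^{36}$. Accepted shells fill a tube around it, with volume element comparable to $\delta^{32}r^{35}dr$. This replaces $A(\delta)$ and completes the proof. $\square$

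\subsection{Decay of the two kinds of order}

Let $B_2(T)=-\frac12\int f\,d^3r$ be the second virial coefficient in the original units. For both potentials $B_2\simeq\frac{2\sqrt2\pi}3\Gamma(\frac34)\,T^{-1/4}\approx3.63\,T^{-1/4}$ as $T\to\infty$. Write $u_2=u(2\theta)$ and $\psi_2=\psi(2\theta)$.

\textbf{Result 2.} \textit{Fix $\delta$ and let $\eta\to0$ in $\mathcal D$. Each of $P_{\rm tet}$, $n_{\rm tet}$ and $n_{\rm cp}$ equals its positive ideal gas value, plus a constant times $\rho B_2$, plus $o(\eta)$. For close-packed centres, and for tetrahedra with the apex rule,}
\begin{equation}\label{R2}
n_{\rm cp}=n_{\rm cp}^{0}\,(1+14\rho B_2)+o(\eta),\qquad
n_{\rm tet}=A(\delta)\,(a_0+a_1\rho B_2)+o(\eta),
\end{equation}
\textit{where}
\begin{align}
a_0&=[u^2/\psi^3]_2=98.46\pm0.02,\label{a0}\\
a_1&=3[u^2\psi_2/\psi^4]_2-4[uu_2/\psi^3]_2-2[u/\psi^3]_1=121.6\pm1.2 .\label{a1}
\end{align}

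The error bars are strict bounds. For small $\delta$ the limiting number of tetrahedra per atom is thus $66.1\,\delta^3$. Their relative slope is $a_1/a_0=1.235\pm0.013$, against $14$ for close-packed shells. On any isochore,
\begin{equation}\label{ratio}
\lim_{T\to\infty}\frac{\ln(n_{\rm cp}/n^0_{\rm cp})}{\ln(n_{\rm tet}/n^0_{\rm tet})}=\frac{14a_0}{a_1}=11.3\pm0.2 .
\end{equation}

\textit{Proof. Step 1: reduction to an ideal gas with doublets.} We compare the fluid with the ideal gas through the insertion factor, as in Stein's method for Gibbs processes~\cite{SS}. Let $F(\omega)$ be the sum, over atoms in the unit cube about the origin, of the count or indicator in question. Put $\partial_xF(\omega)=F(\omega+x)-F(\omega)$.

Form $\omega_\lambda$ by keeping each atom of $\omega$ with probability $\lambda$ and adding an independent ideal gas of density $1-\lambda$. Thus $\omega_0$ is ideal and $\omega_1=\omega$. Differentiating and using Eq.~\eqref{GNZ}, we find
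\begin{equation}\label{interp}
\frac d{d\lambda}\langle F(\omega_\lambda)\rangle=\int dx\,\big\langle(e^{-W(x)}-1)\,\partial_xF(\omega_\lambda)\big\rangle ,
\end{equation}
where $W$ is computed from $\omega$. This identity also holds for any bounded observable. By Eq.~\eqref{small}, the laws of $\omega_\lambda$ and $\omega_0$ in a region $V$ therefore differ by at most $C\sigma^3|V|$ in total variation.

By Eq.~\eqref{void}, $\omega_\lambda$ leaves $V$ empty with probability at most $e^{-c|V|}$, so it also obeys Eq.~\eqref{loc}. Now $\partial_xF$ vanishes for $|x|>D$ and is otherwise bounded by a polynomial in $N(V_D)$. Hence
\begin{equation}\label{dom}
\|\partial_xF(\omega_\lambda)\|_p\le C_pe^{-c_p|x|^3},
\end{equation}
and this remains true with one or two extra atoms inserted anywhere.

Next, $e^{-W(x)}-1$ differs from $\sum_{y\in\omega}f(x-y)$ by at most $e^{W_-(x)}\sum_{y\ne y'}|f(x-y)f(x-y')|$. By Eqs.~\eqref{GNZ}, \eqref{attr} and \eqref{dom}, this remainder contributes $O(\sigma^6)$ to Eq.~\eqref{interp}. By Eq.~\eqref{GNZ}, the main term is
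\[
\iint dx\,dy\,f(x-y)\,\big\langle e^{-W(y)}\big[\lambda\,\partial_xF(\omega_\lambda+y)+(1-\lambda)\,\partial_xF(\omega_\lambda)\big]\big\rangle .
\]
Put $y=x+\sigma\xi$, so that $|f|\le C\min(1,|\xi|^{-6})$. With an error $o(\sigma^3)$ we may replace $e^{-W(y)}$ by $1$. With the same error we may replace $\omega_\lambda$ by $\omega_0$, using the total variation bound in a large ball and Eqs.~\eqref{loc} and \eqref{dom} for the rest. Integration over $\lambda$ then turns the bracket into
\[
\tfrac12[F(\omega_0+x+y)-F(\omega_0)]+\tfrac12[F(\omega_0+x)-F(\omega_0+y)].
\]
Equalities in the cluster criteria have probability zero. So as $\sigma\to0$ the second term vanishes. In the first, the pair becomes a \emph{doublet}: two atoms at one site, with bond direction $\xi/|\xi|$. This direction is uniform because $f$ is radial. Dominated convergence gives
\[
\langle F\rangle=\langle F\rangle_0-zB_2\int dx\,\big\langle F(\omega_0+\text{doublet at }x)-F(\omega_0)\big\rangle+o(\sigma^3).
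\]
The integral is the derivative at $\gamma=0$ of $\langle F\rangle$ in an ideal mixture of single atoms (density $1$) and doublets (density $\gamma$). The same formula holds for the number of atoms. Dividing the two, any of our per-atom averages $n$ is related to its value $n^\gamma$ in the mixture by
\begin{equation}\label{doublet}
n=n^{0}-\rho B_2\,\partial_\gamma n^{\gamma}\big|_{\gamma=0}+o(\eta).
\end{equation}
This proves the first assertion, with positivity following from Result~1.

\textit{Step 2: solution of the mixture.} A close-packed cluster must consist of thirteen single atoms, with no other site inside the radius $R$. The latter has probability $e^{-(1+\gamma)4\pi R^3/3}$. Rescaling the twelve bond vectors and dividing by the density gives
\[
n_{\rm cp}^\gamma=n_{\rm cp}^0\,(1+\gamma)^{-12}(1+2\gamma)^{-1},
\]
whence the coefficient $14$.

For tetrahedra, first let the apex be a single atom. The base atoms occupy three different sites, because a doublet subtends zero angle. Their directions give the factor $A(\delta)$. Let the farthest be at distance $r$, and put $m=4\pi r^3/3$. The list condition is $S(r)<2$, and the Laplace transform of $S(r)$ factorizes as follows.
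\begin{itemize}
\item The farthest base atom has weight $(1+2\gamma)\,dm$. Its partner, if any, adds nothing to $S(r)$.
\item The other two base atoms, with their possible partners, give $\frac12m^2(u+2\gamma u_2)^2$.
\item All remaining sites give $e^{-m(\psi+\gamma\psi_2)}$.
\end{itemize}
Now let the apex belong to a doublet. Such atoms have density $2\gamma$. The partner uses up one unit of the threshold and supplies one more neighbour in a uniform direction, so Eq.~\eqref{moments} applies with $s=1$. Integrating over $m$ and dividing by the density $1+2\gamma$, we get
\begin{equation}
\frac{n_{\rm tet}^\gamma}{A(\delta)}=\Big[\frac{(u+2\gamma u_2)^2}{(\psi+\gamma\psi_2)^3}\Big]_2+2\gamma\Big[\frac u{\psi^3}\Big]_1+O(\gamma^2).
\end{equation}
Equation~\eqref{doublet} now yields the expressions for $a_0$ and $a_1$.

\textit{Step 3: numerical values.} Integration by parts gives
\[
\frac\psi\theta=\int_0^1(1-w)^3e^{-\theta w}dw,\qquad
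(\theta+3)\frac\psi\theta=1-3\int_0^1w(1-w)^2e^{-\theta w}dw .
\]
The subtracted term equals $1$ at $\theta=-3$, so its modulus is below $1$ for ${\rm Re}\,\theta>-3$. The only pole in this half-plane is therefore $\theta=0$. From $u=6\sum_k(-\theta)^k/(k+3)!$ we obtain
\begin{align*}
u^2/\psi^3&=64\,\theta^{-3}\big(1+\tfrac1{10}\theta+\tfrac1{400}\theta^2+\tfrac1{8400}\theta^3+\dots\big),\\
u^2\psi_2/\psi^4&=128\,\theta^{-3}\big(1-\tfrac1{10}\theta+\tfrac{17}{400}\theta^2-\tfrac{19}{2100}\theta^3+\dots\big),\\
uu_2/\psi^3&=64\,\theta^{-3}\big(1-\tfrac3{20}\theta+\tfrac{13}{200}\theta^2-\tfrac{11}{700}\theta^3+\dots\big),\\
u/\psi^3&=64\,\theta^{-3}\big(1+\tfrac7{20}\theta+\tfrac1{25}\theta^2+\tfrac1{1050}\theta^3+\dots\big).
\end{align*}
The residues for the four brackets in Eqs.~\eqref{a0} and \eqref{a1} are $98.461$, $154.789$, $73.448$ and $24.488$. They give the stated central values.

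It remains to bound the integrals along $-\theta=\zeta=3+iy$. On this line $|\psi|\ge3/4$, for the following reasons.

For $|y|\le6$, the weight $(1-w)^3e^{3w}$ has mass above $0.524$ and normalized variance below $0.042$. Hence $|\psi|\ge0.524\,|\zeta|\,(1-0.021y^2)>0.85$.

For $|y|\ge6$, use $\zeta^3\psi=\zeta^3+3\zeta^2+6\zeta+6-6e^\zeta$. The cubic has squared modulus $|\zeta|^6+15|\zeta|^4+216|\zeta|^2+2196$. Hence $|\psi|\ge1+7.5|\zeta|^{-2}-121|\zeta|^{-3}>0.76$.

On the same line $|\theta|\ge3$ and $|\psi_2|<11.6$. By Parseval's identity, the integrals of $|u|^2$, $|u_2|^2$ and $|\theta|^{-2}$ with measure $dy/2\pi$ are at most $8.02$, $70.2$ and $1/6$. The error in $a_0$ is thus at most $\frac13e^{-6}(4/3)^3\times8.02<0.016$. By the Cauchy--Schwarz inequality, the errors in the three terms of $a_1$ are below $0.73$, $0.19$ and $0.28$. $\square$

The same contour, applied to Eq.~\eqref{moments}, gives the ideal gas coordination number $\langle n_b\rangle=8.800\pm0.004$.

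\section{Characteristic time scales}

\subsection{Lifetime of a tetrahedron}

The mean uninterrupted lifetime $\tau_{\rm tet}$ is the number of tetrahedra divided by the number destroyed per unit time. Consider the face that carries the most distorted apex angle. Let $\ell_1,\ell_2$ be its edges at the apex and $\ell_3$ its base edge, and put $\Lambda=(\ell_1^2+\ell_2^2+\ell_3^2)^{1/2}/\ell_1\ell_2$. Let $\bar\Lambda$ be the equilibrium mean of $\Lambda$ over pyramids that satisfy the list conditions and have $\Delta=\delta$.

\textbf{Result 3.} \textit{Everywhere in $\mathcal D$,}
\begin{equation}\label{R3}
\frac1{\tau_{\rm tet}}=\frac3\pi\sqrt{\frac T{2\pi}}\;\bar\Lambda\,\frac{d\ln n_{\rm tet}}{d\delta}+\nu,\qquad 0\le\nu\le \frac C{t_0},
\end{equation}
\textit{and $c\,\delta\,t_0\le\tau_{\rm tet}\le C\delta\,t_0$.}

\textit{Proof.} The configurations in which four given atoms form a tetrahedron make up a region with piecewise smooth boundary. The Gibbs measure is stationary, so the mean rate of exits equals the outward equilibrium flux through this boundary. This is the crossing formula of Rice and of transition state theory~\cite{Rice,Chandler}. It is exact here because every exit is counted. Velocities are Gaussian and independent of positions, so the flux is $\sqrt{T/2\pi}$ times the Gibbs-weighted area of the boundary.

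On the angular part of the boundary, the gradient with respect to the three atoms of the face satisfies
\[
|\nabla\phi|^2=\ell_1^{-2}+\ell_2^{-2}+\ell_3^2/(\ell_1\ell_2)^2=\Lambda^2 .
\]
By the coarea formula, the weighted area per atom is $(3/\pi)\bar\Lambda\,dn_{\rm tet}/d\delta$. This gives the first term of Eq.~\eqref{R3}. The bounds on $g$ in the proof of Result~1 place this area between $c\delta^2$ and $C\delta^2$.

The rest of the boundary gives $\nu$, and we must show that its area is $O(\delta^3)$. On it $S\equiv S_i(r_{ij})=2$ for two of the vertices. Apply Eq.~\eqref{GNZ} with $x_i=0$ and separate size from shape: $X=h\hat X$, $d^9X=h^8dh\,d\hat X$. The admissible shapes have measure $O(\delta^3)$.

The other two vertices contribute less than $2$ to $S$, independently of $h$. So for given $\hat X$ and $\omega$ there is at most one crossing value $h\le D$. At that value
\[
h\,\partial_hS=\sum_{y\in\omega,\ |y|<r_{ij}}\frac{|y|}{r_{ij}}\ge\frac{r_1}{r_{ij}},\qquad
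|\nabla S|\le C\,\frac{N(V_D)+4}{r_{ij}},
\]
where $r_1$ is the distance from the origin to $\omega$. The area element carries the factor $|\nabla S|/\partial_hS$, so the area is at most
\[
C\delta^3\Big\langle D^9\,[N(V_D)+4]\;r_1^{-1}\sup_{V_D}e^{4W_-}\Big\rangle\le C\delta^3 .
\]
The last step uses H\"older's inequality, Eqs.~\eqref{attr} and \eqref{loc}, and $\langle r_1^{-2}\rangle\le C$, which follows from Eq.~\eqref{ruelle}. Crossings of the cap $L/10$ obey the same bound, since there $|\nabla r_{ij}|/\partial_hr_{ij}\le C$. Dividing by $n_{\rm tet}$ completes the proof. $\square$

Equation~\eqref{R3} gives the lifetime from static data, with relative error $O(\delta)$. In any fixed box $g$ is continuous away from the cap, so $\delta\,d\ln n_{\rm tet}/d\delta\to3$ as $\delta\to0$. Then
\begin{equation}
\tau_{\rm tet}\simeq\frac{\pi\sqrt{2\pi}}{9\sqrt3}\,\frac{\delta\,r_0}{\sqrt T}\approx0.505\,\frac{\delta\,r_0}{\sqrt T},\qquad r_0=\frac{\sqrt3}{\bar\Lambda}.
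\end{equation}
For regular tetrahedra of one size, $r_0$ is the edge length. The interaction enters only through this length.

\subsection{Relaxation of bond order}

Let $G_6(t)$ be the normalized autocovariance of $q_6$ of a tagged atom, and $\tau_{\rm str}$ the first time at which $G_6=1/e$. In Ref.~\cite{RC} this time is compared with the scattering time $\tau_{\rm sct}=\pi/2\Omega_0$, where $\Omega_0^2=(3\rho)^{-1}\int\rho_2\nabla^2U\,d^3r$ defines the Einstein frequency.

\textbf{Result 4.} \textit{Everywhere in $\mathcal D$ we have $\tau_{\rm str}\ge ct_0$, and hence $\tau_{\rm str}/\tau_{\rm tet}\ge c/\delta$. As $\eta\to0$, $\tau_{\rm str}/t_0$ tends to its ideal gas value $s_*\in(0,\infty)$. As $T\to\infty$ at fixed $\rho$,}
\begin{equation}\label{R4}
\frac{\tau_{\rm str}}{\tau_{\rm sct}}\simeq 8s_*\Big(\frac{2^{1/6}\,\Gamma(23/12)}{\pi}\Big)^{1/2}\rho^{1/6}\,T^{-1/24}.
\end{equation}

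\textit{Proof.} We have $0\le q_6\le1$. Between changes of the list, $|\dot q_6|\le Cn_b^{-1}\sum_j|\dot x_j-\dot x_i|/r_{ij}$, which has bounded mean. The list changes at a bounded mean rate, by the area estimate above with a pair in place of four atoms. Thus $\langle|q_6(t)-q_6(t')|\rangle\le C|t-t'|$.

By Result~1, nearly perfect hcp and fcc shells each have probability at least $c$. Their $q_6$ values differ ($0.485$ and $0.575$), so ${\rm Var}\,q_6\ge c$. Hence $G_6$ is uniformly Lipschitz, which proves $\tau_{\rm str}\ge ct_0$.

Now let $\eta\to0$. By Eq.~\eqref{ruelle}, the mean magnitude of the force on an atom is at most $C\int|\nabla v|e^{-v}\le C\sigma^2$. By stationarity, the mean deviation from free flight at time $t$ is at most $C\sigma^2t^2$. Atoms that deviate by more than $\sigma$ thus have density at most $C\sigma t^2$. By translation invariance, with probability tending to one none of them has its true or free position in a given ball at time $t$.

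Up to a small probability, the freely moving atoms in that ball all come from a fixed larger ball. There the initial law tends to the ideal one in total variation. In the ideal gas $q_6$ is local and almost surely continuous in the positions. Therefore $G_6(t)$ tends to its ideal gas counterpart $G_6^0(t)$. By the Lipschitz bound, the convergence is uniform on finite intervals.

To analyse $G_6^0$, expand $q_6-\langle q_6\rangle$ in orthogonal multiple Poisson integrals, with square-integrable kernels $h_n$~\cite{LP}. Given the velocity of the tagged atom, the relative displacements of the other atoms are independent. The orders therefore do not mix, and averaging over velocities gives
\[
G_6^0(t)\,{\rm Var}\,q_6=\sum_{n\ge1}n!\int\frac{d^{3n}k}{(2\pi)^{3n}}\,|\hat h_n|^2
\exp\Big[-\frac{t^2}2\Big(\sum_j|k_j|^2+\Big|\sum_jk_j\Big|^2\Big)\Big].
\]
So $G_6^0$ decreases strictly from $1$ to $0$. It crosses $1/e$ at a single point $s_*$, and $\tau_{\rm str}/t_0\to s_*$.

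Finally, Eqs.~\eqref{GNZ}, \eqref{attr} and \eqref{small} give $\rho_2=\rho^2e^{-v}[1+o(1)]$ uniformly in $r$. Integrating by parts, we find in the original units, as $T\to\infty$,
\[
\Omega_0^2\simeq\frac{\rho T}3\int|\nabla v|^2e^{-v}d^3r\simeq16\pi\,2^{1/6}\,\Gamma(23/12)\,\rho\,T^{11/12}.
\]
This gives Eq.~\eqref{R4}. $\square$

\section{Discussion}

\subsection{Comparison with simulations}

Result~2 shows that, to first order, attraction affects the populations only through $B_2$. This agrees with the similarity of the LJ and soft-sphere data in Ref.~\cite{RC}.

The ideal gas background need not be small. With the apex rule it is about $0.008$ tetrahedra per atom at $\delta=0.05$ and $0.07$ at $\delta=0.1$. These values are upper bounds for the mutual rule. The tetrahedral fraction reported near the critical point is about $6\%$~\cite{RC}. The background should therefore be evaluated with the same $\delta$ and list rule, and subtracted, before the remaining order is attributed to interactions.

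Results~3 and 4 change the interpretation of the time scales. For small $\delta$, bond order does outlast the free-flight time $\delta t_0$, as observed in Ref.~\cite{RC}. But this also happens in the ideal gas, and the tetrahedra themselves do not outlast it. Moreover, $\tau_{\rm str}$ does not settle at $\tau_{\rm sct}\delta$ at high temperature. The ratio $\tau_{\rm str}/\tau_{\rm sct}$ keeps falling as $T^{-1/24}$. If this law is extrapolated to the simulated range, the ratio changes by only $16\%$ between $T=1.4$ and $T=100$, consistent with the observed closeness of the two times.

\subsection{Limitations}

We have not evaluated $c$, $C$ or $s_*$. Equation~\eqref{doublet} determines the first-order coefficients for $P_{\rm tet}$ and for the mutual rule, but we have not computed them or their signs. The slope $14$ refers to the full-shape criterion. A fixed $q_6$ window accepts all sufficiently perfect shells, so its population is also bounded below in $\mathcal D$, but its slope may differ. Finally, Eq.~\eqref{ratio} is asymptotic. It does not locate the crossovers or percolation lines in the dense fluid.

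\section{Conclusions}

Tetrahedral order, as measured with SANN neighbours, has a positive floor of order $\delta^3$ in the whole supercritical fluid. What melts on heating is the excess over the ideal gas value. For the criteria we solved, this excess decays as $\rho T^{-1/4}$ for both close-packed shells and tetrahedra, with relative amplitudes in the ratio of about eleven to one. Tetrahedra persist because they are continually formed anew: at every fluid density their mean lifetime is of order $\delta\rho^{-1/3}T^{-1/2}$.

\end{document}
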